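\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\q}{\mathbf q}
\newcommand{\p}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\y}{\mathbf y}
\newcommand{\X}{\mathbf X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Leb}{m}
\DeclareMathOperator{\dist}{dist}

\title{Unconditional metric bootstraps for limsup sets}
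\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ram\'irez showed that, under spacing hypotheses on the targets, positive measure of a limsup set in $\RR^m$ passes to positive or full measure of a related set of $n$-by-$m$ matrices. We remove those hypotheses, obtain a lower bound that is optimal to second order, and extend the full-measure bootstrap to Hausdorff measures. We also reduce the $n$-by-$m$ problem exactly to $1$-by-$m$ problems, for targets of any shape, and give a bootstrap that increases $m$ as well as $n$. The applications include weighted and multiplicative Duffin--Schaeffer theorems for systems of linear forms, and an inhomogeneous multiplicative Khintchine--Groshev theorem without monotonicity.
\end{abstract}

\tableofcontents

\section*{Notation and conventions}
\begin{itemize}
\item We write $\NN=\{1,2,\dots\}$, $\ZZ_+=\NN\cup\{0\}$, $\RR_+=[0,\infty)$ and $\TT=\RR/\ZZ$. Lebesgue measure is $\Leb$ in every dimension.
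\item Balls are open and are taken in the maximum norm $|\cdot|$. A ball of radius $0$ is empty, and a ball of radius $\infty$ is the whole space.
\item The Hausdorff content $\cH^f_\infty(E)$ is the infimum of $\sum f(r_i)$ over covers of $E$ by balls of radii $r_i$. In a torus we may assume $r_i\le1$. The corresponding Hausdorff measure is $\cH^f$; it has the same null sets.
\item Constants implied by $\ll$ depend only on $m$ and $n$.
\end{itemize}

\section{Introduction and results}

\subsection{Setting}

A \emph{system of targets} assigns to each nonzero $\q\in\ZZ^n$ a Borel set $S(\q)\subseteq\RR^m$ that is $\gcd(\q)\ZZ^m$-periodic. Regarding $\TT^{nm}$ as a space of $n$-by-$m$ matrices, we ask for the size of
\[
W_{n,m}(S)=\{\X\in\TT^{nm}:\q\X\in S(\q)\text{ for infinitely many }\q\}.
\]
The classical targets are unions of balls. For each $d\in\NN$ let $P(d)\subseteq\RR^m$ be nonempty and $d\ZZ^m$-periodic. Let $\psi:\ZZ_+^n\to\RR_+$, extended by zero to $\ZZ^n$. When
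\[
S(\q)=P(\gcd(\q))+B(\mathbf 0,\psi(\q)),
\]
we denote the limsup set by $W^P_{n,m}(\psi)$.

Let $\cV$ be the set of primitive vectors in $\ZZ^n$ whose first nonzero entry is positive. Following \cite{R}, put
\[
\Psi_Q(d)=\Bigl(\sum_{\bv\in\cV,\ |\bv|\ge Q}\psi(d\bv)^m\Bigr)^{1/m}\in[0,\infty],\qquad \Psi=\Psi_1.
\]

\subsection{Metric dichotomies and bootstraps}

Zero-full laws for $W_{n,m}^P(\psi)$ have usually been proved first for $n=1$. For instance, the Duffin--Schaeffer conjecture was settled by Pollington--Vaughan for $m\ge2$ (1990, \cite{PV}) and by Koukoulopoulos--Maynard for $m=1$ (2020, \cite{KM}), and afterwards for systems of linear forms by Ram\'irez \cite{RDS}. Ram\'irez then found a general mechanism (2024, \cite[Theorems 1.1 and 1.2]{R}):
\begin{align}
\Leb(W_{1,m}^P(\Psi))>0&\implies\Leb(W_{n,m}^P(\psi))>0,\label{eq:R1}\\
\inf_Q\Leb(W_{1,m}^P(\Psi_Q))>0&\implies\Leb(W_{n,m}^P(\psi))=1.\label{eq:R2}
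\end{align}
He assumes that each $P(d)$ is finite modulo $d$ and that a fixed proportion of it is uniformly separated. Unless $\psi$ is bounded, the separation must also have the largest possible order, $d/(\#P(d))^{1/m}$; such $P$ are called \emph{relatively well-spread}. For \eqref{eq:R2} he further assumes $\#P(d)\to\infty$.

These bootstraps have since been applied by Hauke--Ram\'irez \cite{HR} and by Allen, Hauke-Treuer and Ram\'irez \cite{AHR}, and we know of no strengthening of them. They require the targets to be balls whose centers depend only on $\gcd(\q)$. Thus freely moving targets were left open in \cite{HR}, and the multiplicative theorems of Fr\"uhwirth--Hauke (2024, \cite{FH}), Hauke-Treuer--Ram\'irez (2026, \cite{HTR}) and Tan--Zhou (2026, \cite{TZ}), which all have $n=1$, cannot serve as input.

\subsection{Main results}

Our first theorem gives \eqref{eq:R1} with no hypotheses and with an explicit bound.

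\begin{theorem}\label{thm:pos}
Let $m,n\in\NN$, let $P$ and $\psi$ be arbitrary, and put $\kappa=\Leb(W^P_{1,m}(\Psi))$. Then
\[
\Leb(W^P_{n,m}(\psi))\ge\max\Bigl\{\kappa-\frac{\kappa^2}{2},\ \frac{17}{32}\kappa\Bigr\}.
\]
\end{theorem}

\begin{remark*}
The main case of the proof in \cite{R} gives a bound of order $\kappa^2$. For fixed $m$ and $n\ge2$, let $F(\kappa)$ be the best possible bound. Example~\ref{ex:poisson} shows that $F(\kappa)<1-e^{-\kappa}$ for $0<\kappa\le1$. Hence
\[
F(\kappa)=\kappa-\tfrac12\kappa^2+O(\kappa^3)\qquad\text{and}\qquad \tfrac{17}{32}\le F(1)<1-\tfrac1e .
\]
In particular $F$ is neither the function $\kappa-\kappa^2/2$ suggested by pairwise independence nor the function $1-e^{-\kappa}$ suggested by mutual independence. We do not determine $F$ exactly.
\end{remark*}

The next theorem frees \eqref{eq:R2} of its hypotheses and extends it to Hausdorff measures. A \emph{gauge} is an increasing bijection $f$ of $\RR_+$ such that $f(r)/r^m$ is nonincreasing, normalized so that $f(1)=1$. Given a gauge, put
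\[
g(r)=r^{m(n-1)}f(r),\qquad f_\bv(r)=|\bv|^mf(r/|\bv|),
\]
and note that $f\le f_\bv\le|\bv|^mf$. Define $\Psi_Q^f(d)\in[0,\infty]$ by
\[
f\Bigl(\frac{\Psi^f_Q(d)}d\Bigr)=\sum_{\bv\in\cV,\ |\bv|\ge Q}f_\bv\Bigl(\frac{\psi(d\bv)}d\Bigr).
\]
For $f(r)=r^m$ this is $\Psi_Q$. We say that $W\subseteq\TT^{nm}$ has \emph{full $\cH^g$-measure} if $\cH^g(W\cap B)=\cH^g(B)$ for every ball $B$.

\begin{theorem}\label{thm:full}
Let $m,n\in\NN$, and let $P$ and $\psi$ be arbitrary.
\begin{enumerate}[label=\alph*)]
\item If $\inf_Q\Leb(W^P_{1,m}(\Psi_Q))>0$, then $\Leb(W^P_{n,m}(\psi))=1$.
\item If $f$ is a gauge and $\inf_Q\cH^f_\infty(W^P_{1,m}(\Psi^f_Q))>0$, then $W^P_{n,m}(\psi)$ has full $\cH^g$-measure.
\end{enumerate}
\end{theorem}

By contrast, the Hausdorff analogue of \eqref{eq:R1} is false (Example~\ref{ex:cantor}).

Behind Theorem~\ref{thm:full} lies an exact criterion. For a system of targets $S$ and $\bv\in\cV$, define subsets of $\TT^m$ by
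\begin{align*}
U_\bv&=\{x: dx\in S(d\bv)\text{ for some }d\in\ZZ\setminus\{0\}\},\\
W_\bv&=\{x: dx\in S(d\bv)\text{ for infinitely many }d\in\ZZ\setminus\{0\}\}.
\end{align*}
Let $T_\bv:\TT^{nm}\to\TT^m$ be the map $\X\mapsto\bv\X$.

\begin{theorem}\label{thm:exact}
Let $S$ be any system of targets and let $W=W_{n,m}(S)$.
\begin{enumerate}[label=\alph*)]
\item If $\sum_\bv\Leb(U_\bv)=\infty$, then $\Leb(W)=1$. Otherwise $W$ differs from $\bigcup_\bv T_\bv^{-1}W_\bv$ by a null set.
\item Suppose the targets are open and $f$ is a gauge. If $\sum_\bv\cH^{f_\bv}_\infty(U_\bv)=\infty$, then $W$ has full $\cH^g$-measure. Otherwise $W$ differs from $\bigcup_\bv T_\bv^{-1}W_\bv$ by an $\cH^g$-null set, and $\cH^g(W)=0$ if and only if $\cH^f(W_\bv)=0$ for every $\bv$.
\end{enumerate}
\end{theorem}

\begin{remark*}
Part (a) is a short consequence of the classical theory for primitive vectors \cite[Chapter~1]{S}; the work is in part (b). For $W^P_{n,m}(\psi)$ we have $W_\bv\subseteq W^P_{1,m}(\Psi)$, so (a) and Theorem~\ref{thm:pos} turn \eqref{eq:R1} into an equivalence:
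\[
\Leb(W^P_{n,m}(\psi))>0\iff \Leb(W^P_{1,m}(\Psi))>0\ \text{ or }\ \sum_\bv\Leb(U_\bv)=\infty.
\]
\end{remark*}

If the input is a theorem valid for all approximating functions, then we can also increase $m$, change the shape of the targets, and let them move.

\begin{definition}
For each $d\in\NN$, let $\cP(d)$ be a nonempty collection of nonempty $d\ZZ^m$-periodic subsets of $\RR^m$, and let $\omega(d)>0$. We call $(\cP,\omega)$ a \emph{divergence law in dimension $m$} if $\Leb(W^P_{1,m}(\psi))=1$ for all choices $P(d)\in\cP(d)$ and all $\psi:\NN\to\RR_+$ with $\sum_d\omega(d)\psi(d)^m=\infty$.

A Borel set $K\subseteq\RR_+^k$ is \emph{solid} if it contains $\prod_j[0,z_j]$ whenever it contains $(z_1,\dots,z_k)$.
\end{definition}

\begin{theorem}\label{thm:product}
Let $n\in\NN$ and $m=m_1+\dots+m_k$. Let $(\cP_j,\omega_j)$ be a divergence law in dimension $m_j$ for $1\le j\le k$. For each nonzero $\q\in\ZZ^n$, with $d=\gcd(\q)$, choose sets $P_j(\q)\in\cP_j(d)$ and a solid set $K(\q)\subseteq\RR_+^k$. Split $\X$ into blocks $\X_j$ of $m_j$ columns. If $\sum_\q\Leb(K(\q)\cap[0,1]^k)=\infty$, then for almost every $\X\in\TT^{nm}$ there are infinitely many $\q$ with
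\[
\Bigl(\omega_j(d)\dist\bigl(\q\X_j,P_j(\q)\bigr)^{m_j}\Bigr)_{j=1}^k\in K(\q).
\]
\end{theorem}

When every $m_j$ is $1$, this passes from $1$-by-$1$ to $n$-by-$m$. Finally, if the numerators are unrestricted, then the shape of the targets plays no role in increasing $n$.

\begin{theorem}\label{thm:shapes}
Let $\cS$ be a collection of Borel subsets of $\TT^m$ with $\emptyset\in\cS$. Suppose that whenever $S(d)\in\cS$ $(d\in\NN)$ and $\sum_d\Leb(S(d))=\infty$, almost every $x\in\TT^m$ satisfies $dx\in S(d)$ infinitely often. Then for every $n\in\NN$ and all choices $S(\q)\in\cS$ $(\q\in\ZZ^n\setminus\{\mathbf 0\})$ with $\sum_\q\Leb(S(\q))=\infty$, we have $\Leb(W_{n,m}(S))=1$.
\end{theorem}

\subsection{About the proofs}

\paragraph{Lebesgue measure.}
As in \cite{S,RDS,R}, we use the independence of events attached to nonparallel vectors. In \cite{R}, overlaps for parallel vectors are estimated by comparison with a quasi-independent family of balls, and this is where spacing is needed. We instead treat all multiples of $\bv$ as one event. It then suffices to know that the volume of a union of balls with given centers is subadditive in the volumes of the balls (Lemma~\ref{lem:balls}). The gain from $1/2$ to $17/32$ comes from the connectedness of the torus.

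\paragraph{Hausdorff measure.}
A stopping argument enlarges $T_\bv^{-1}U_\bv$ to a set whose Lebesgue measure dominates the original content. The enlarged set still depends only on $\bv\X$, so independence survives. A mass transference argument completes the proof.

\paragraph{Divergence laws.}
A qualitative divergence theorem implies a uniform lower bound for finite unions, as Li \cite{Li} observed for the Duffin--Schaeffer conjecture. Such a bound is what Theorem~\ref{thm:exact} needs in order to add rows. To add columns we work on fibers, as in \cite{BHV,FH}, and obtain divergence on almost every fiber by applying the law to a random approximating function.

\section{Applications}

Throughout this section $d=\gcd(\q)$, sums run over nonzero $\q\in\ZZ^n$, and $\X_1,\dots,\X_m$ are the columns of $\X$.

\subsection{Koukoulopoulos--Maynard 2020 $\implies$ Duffin--Schaeffer for solid targets}

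Let $\|x\|_d$ be the distance from $x$ to the set of integers coprime to $d$. The theorem of \cite{KM} says that these sets, with $\omega(d)=\varphi(d)/d$, form a divergence law in dimension $1$.

\begin{theorem}\label{thm:DS}
Let $m,n\in\NN$ and let $K(\q)\subseteq\RR_+^m$ be solid. The set of $\X\in\TT^{nm}$ such that
\[
\frac{\varphi(d)}{d}\bigl(\|\q\X_1\|_d,\dots,\|\q\X_m\|_d\bigr)\in K(\q)\quad\text{for infinitely many }\q
\]
has measure $0$ if $\sum_\q\Leb(K(\q)\cap[0,1]^m)$ converges, and measure $1$ otherwise.
\end{theorem}

\begin{proof}
The divergence case is Theorem~\ref{thm:product}. For fixed $\q$, the variables $\tau_j=\varphi(d)\|\q\X_j\|_d/d$ are independent, and $\Leb(\tau_j\le s)\le2\min\{1,s\}$. Each nonempty one-dimensional coordinate section of $K(\q)$ is an interval starting at $0$. Replacing the $\tau_j$ one at a time by uniform variables on $[0,1]$, we find that the $\q$th event has measure at most $2^m\Leb(K(\q)\cap[0,1]^m)$. The Borel--Cantelli lemma gives the convergence case.
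\end{proof}

Taking boxes, we see that the weighted inequalities $\|\q\X_j\|_d<\psi_j(\q)$, $1\le j\le m$, are governed by the series $\sum_\q\prod_j\min\{1,\varphi(d)\psi_j(\q)/d\}$. In particular, the theorems of \cite{PV,RDS} follow from the statement of \cite{KM}. Taking hyperbolic regions, we see that for $\psi\le1/2$ the inequality $\prod_j\|\q\X_j\|_d<\psi(\q)$ is governed by
\[
\sum_\q\psi(\q)\Bigl(\frac{\varphi(d)}d\Bigr)^m\Bigl(\log\frac{d}{\varphi(d)\psi(\q)}\Bigr)^{m-1}.
\]
Here and below, terms with $\psi(\q)=0$ are omitted. The case $n=1$ is the theorem of Fr\"uhwirth and Hauke \cite{FH}.

\subsection{Hauke-Treuer--Ram\'irez and Tan--Zhou 2026 $\implies$ multiplicative Khintchine--Groshev}

Let $\|x\|$ be the distance from $x$ to $\ZZ$.

\begin{theorem}
Let $m\ge2$, $n\ge1$, $\y\in\RR^m$ and $\psi:\ZZ^n\to[0,1/2]$. The set of $\X\in\TT^{nm}$ such that $\prod_j\|\q\X_j-y_j\|<\psi(\q)$ for infinitely many $\q$ has measure $0$ if
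\[
\sum_\q\psi(\q)\bigl(\log(1/\psi(\q))\bigr)^{m-1}
\]
converges, and measure $1$ otherwise.
\end{theorem}

\begin{proof}[Proof from the case $n=1$]
The statement for $n=1$ and $q\in\NN$ is \cite[Theorem~1]{HTR} when $\y=\mathbf 0$, and \cite[Theorem~1.1]{TZ} in general. For $0\le\rho\le1/2$, the set $S_\rho=\{x\in\TT^m:\prod_j\|x_j-y_j\|<\rho\}$ has measure comparable to $\rho(\log(1/\rho))^{m-1}$. Apply the Borel--Cantelli lemma, and Theorem~\ref{thm:shapes} with $\cS=\{S_\rho\}$.
\end{proof}

\subsection{Inhomogeneous Duffin--Schaeffer theorems $\implies$ moving and weighted versions}

For $m\ge3$, \cite[Theorem~1]{HR} says that the collection of all translates of $\{\p\in\ZZ^m:\gcd(p_j,d)=1\text{ for all }j\}$, with $\omega(d)=(\varphi(d)/d)^m$, is a divergence law. Theorem~\ref{thm:product} with $k=1$ now shows that if $\sum_\q(\varphi(d)\psi(\q)/d)^m=\infty$, then for arbitrary shifts $\y_\q\in\RR^m$, almost every $\X$ satisfies
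\[
\max_j\|\q\X_j-y_{\q,j}\|_d<\psi(\q)
\]
infinitely often. This answers the question on free movement in \cite[\S1.1]{HR} for $m\ge3$.

Similarly, the preprint \cite{OAI} states that $(\{y+\ZZ\},\varphi(d)/d)$ is a divergence law for every $y\in\RR$. With that input, Theorem~\ref{thm:product} gives the divergence half of Theorem~\ref{thm:DS} with $\|\q\X_j-y_j\|$ in place of $\|\q\X_j\|_d$, for every fixed $\y\in\RR^m$.

\section{Examples}

The first example shows that Theorem~\ref{thm:pos} is close to optimal, even under all the hypotheses of \cite{R}.

\begin{example}[$\kappa\longrightarrow$ less than $1-e^{-\kappa}$]\label{ex:poisson}
Let $n\ge2$ and $0<\kappa\le1$. We will find distinct primitive $\bv_1,\dots,\bv_L\in\ZZ_+^2$ and disjoint sets $E_1,\dots,E_L\subseteq\TT$, each a finite union of intervals and of positive measure, such that
\begin{equation}\label{eq:ex}
\sum_t\Leb(E_t)=\kappa,\qquad \Leb\Bigl(\bigcup_tT_{\bv_t}^{-1}E_t\Bigr)<1-e^{-\kappa}.
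\end{equation}
This is enough. Pad the $\bv_t$ with zeros. For $d\equiv t\pmod L$ put $\psi(d\bv_t)=2$ and $P(d)=\{\p\in\ZZ^m:p_1/d\in E_t\}$, replacing the finitely many empty $P(d)$ by $\ZZ^m$. Let $\psi$ vanish elsewhere. Then $P$ is well-spread and $\#P(d)\to\infty$, and the two quantities in \eqref{eq:ex} are the measures of $W_{1,m}^P(\Psi)$ and $W^P_{n,m}(\psi)$.

We first construct a configuration of small total measure with few triple intersections. It uses the familiar fact that a parabola modulo a prime has no three collinear points. Fix an integer $\lambda>e^{60}$, let $p$ be a large prime, and put
\[
k=(p-1)/2,\qquad\delta=\lambda/p^2,\qquad\kappa_0=k\delta.
\]
For $1\le t\le k$ let $\bv_t=(1,t)$, and let $E_t$ be the interval of length $\delta$ centered at $\alpha t^2/p$, where $\alpha\in\{1,\dots,p-1\}$ is to be chosen. These intervals are disjoint.

Given $t_1<t_2<t_3$, write $t_3-t_2=ha$ and $t_2-t_1=hb$ with $\gcd(a,b)=1$, and put $c=a+b$. The vector $(\bv_{t_i}\X)_{i=1}^3$ is uniformly distributed on the subgroup $ay_1-cy_2+by_3=0$ of $\TT^3$. Also $at_1^2-ct_2^2+bt_3^2=h^2abc$, which is prime to $p$. Hence
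\[
\Leb\Bigl(\bigcap_{i=1}^3T_{\bv_{t_i}}^{-1}E_{t_i}\Bigr)=\delta^3\,\Phi\bigl(\|\alpha h^2abc/p\|\bigr),
\]
where $\Phi$ is the density of $a\xi_1-c\xi_2+b\xi_3$ for independent $\xi_i$ uniform on $[-\delta/2,\delta/2]$. The function $\Phi$ is even, continuous and supported in $[-c\delta,c\delta]\subseteq(-\frac12,\frac12)$, and $\Phi(0)=1/(c\delta)$. The average over $\alpha$ of the measure above is therefore
\[
\frac{p}{p-1}\,\delta^3\beta,\qquad\text{where }\ \beta=\frac1p\sum_{j\in\ZZ\setminus\{0\}}\Phi(j/p).
\]
Put $u=c\delta p\le\lambda/h$. If $u\le1$, then $\beta=0$. If $u>1$, use $\max\{a,b\}\ge c/2$ to get $|\widehat\Phi(p\ell)|\le2/(\pi u\ell)^2$ for $\ell\neq0$. Poisson summation then gives $\beta\le1-1/u+2/(3u^2)$. In both cases
\[
\beta\le1-\tfrac13\min\{1,h/\lambda\}.
\]
As $p\to\infty$, the proportion of triples with a given $h$ tends to $6/(\pi h)^2$. Summing the savings over $h\le\lambda$, we find an $\alpha$ for which the measures of the triple intersections add up to at most $\frac16\kappa_0^3(1-\frac{\log\lambda}{5\lambda}+o(1))$. By Lemma~\ref{lem:ind}, those of the double intersections add up to $\binom k2\delta^2=\frac12\kappa_0^2-\kappa_0^3(\frac2\lambda+o(1))$. Bonferroni's inequality gives
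\[
\Leb\Bigl(\bigcup_{t\le k}T_{\bv_t}^{-1}E_t\Bigr)\le\kappa_0-\frac{\kappa_0^2}2+\kappa_0^3\Bigl(\frac16+\frac2\lambda-\frac{\log\lambda}{30\lambda}+o(1)\Bigr).
\]
Fix $p$ so large that this is less than $1-e^{-\kappa_0}$ and $\kappa_0<\kappa$. The complement $G$ of the union then has $\Leb(G)>e^{-\kappa_0}$.

Now take $M$ further disjoint finite unions of intervals, each of measure $(\kappa-\kappa_0)/M$, in the unused part of $\TT$. For fixed $E$ the functions $\mathbf 1_E\circ T_\bv-\Leb(E)$ are orthogonal. So Bessel's inequality gives $\Leb(G'\cap T_\bv^{-1}E)\to\Leb(G')\Leb(E)$ as $|\bv|\to\infty$, for any fixed measurable $G'$. Choosing the new vectors successively, we can leave uncovered a set whose measure is arbitrarily close to $\Leb(G)(1-(\kappa-\kappa_0)/M)^M$. This exceeds $e^{-\kappa}$ for large $M$, proving \eqref{eq:ex}.
\end{example}

\begin{example}[Positive Hausdorff measure $\longrightarrow$ empty]\label{ex:cantor}
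Let $(n,m)=(2,1)$ and $f(r)=r^{\log2/\log3}$. List the gaps of the middle-third Cantor set as $B(x_d,r_d)$. Put $P(d)=dx_d+d\ZZ$ and $\psi(d,0)=\psi(0,d)=dr_d$, with $\psi=0$ elsewhere. The gaps are disjoint, so $W^P_{2,1}(\psi)=\emptyset$. However, $\Psi_1^f(d)=3dr_d$. Thus $W^P_{1,1}(\Psi_1^f)$ contains all but countably many points of the Cantor set, and it has positive $\cH^f$-measure.
\end{example}

\section{Measure-theoretic and geometric tools}

In the first two lemmas, $(x_i)$ is an arbitrary family of points in $\TT^m$, and $r_{i,v}\ge0$ are radii, with $v$ in a countable set. The first proof uses additively weighted Voronoi cells. Contracting star-shaped cells is a classical device in the study of parallel volumes; compare \cite{Kn}.

\begin{lemma}\label{lem:balls}
If $R_i\in[0,\infty]$ and $R_i^m=\sum_vr_{i,v}^m$, then
\[
\Leb\Bigl(\bigcup_iB(x_i,R_i)\Bigr)\le\sum_v\Leb\Bigl(\bigcup_iB(x_i,r_{i,v})\Bigr).
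\]
\end{lemma}

\begin{proof}
A compact subset of the union on the left is still covered if we keep only finitely many $i$ and $v$. So assume that both index sets are finite and that all $R_i>0$. It suffices to prove the inequality in $\RR^m$. Indeed, we can apply that version to the centers $x_i+\mathbf z$ with $\mathbf z\in\{1,\dots,L\}^m$, divide by $L^m$, and let $L\to\infty$.

Order the indices and put $u_i(x)=|x-x_i|-R_i$. Let $V_i$ be the set of $x\in B(x_i,R_i)$ for which $i$ is the first index minimizing $u_j(x)$. These sets partition $\bigcup_iB(x_i,R_i)$. If $x\in V_i$ and $y$ lies on the segment from $x_i$ to $x$, then
\[
u_i(y)=u_i(x)-|x-y|\qquad\text{and}\qquad u_j(y)\ge u_j(x)-|x-y|\quad\text{for all }j.
\]
Hence $y\in V_i$. So if $r_{i,v}>0$, the contraction of $V_i$ about $x_i$ by the factor $r_{i,v}/R_i$ lies in $V_i\cap B(x_i,r_{i,v})$. It follows that
\[
\Leb\Bigl(\bigcup_iB(x_i,r_{i,v})\Bigr)\ge\sum_i\frac{r_{i,v}^m}{R_i^m}\Leb(V_i).
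\]
Summing over $v$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:ballsH}
If $f$ is a gauge and $f(R_i)=\sum_{\bv\in\cV}f_\bv(r_{i,\bv})$, then
\[
\cH^f_\infty\Bigl(\bigcup_iB(x_i,R_i)\Bigr)\ll\sum_\bv\cH^{f_\bv}_\infty\Bigl(\bigcup_iB(x_i,r_{i,\bv})\Bigr).
\]
\end{lemma}

\begin{proof}
For each $\bv$, cover $\bigcup_iB(x_i,r_{i,\bv})$ by balls $B(z,s)$, and put mass $f_\bv(s)$ at each center $z$. Let $\nu$ be the sum of all these point masses, and let $\Sigma$ be its total mass. We must bound the left side by $O(\Sigma)$. That side is at most $f(1)\le2^mf(1/2)$, so we may assume $\Sigma<f(1/2)$.

Any cover of a ball of radius $r\le1/2$ has $\sum f_\bv(s)\ge f_\bv(r)$. This is clear if some $s\ge r$. Otherwise it follows from $\sum s^m\ge r^m$ and the monotonicity of $f_\bv(s)/s^m$. In particular, all $r_{i,\bv}<1/2$, and $f(R_i)\le\Sigma$.

If $B(x_i,R_i)$ meets a covering ball $B(z,s)$ with $s\ge R_i$, then it lies in $B(z,3s)$. The union of all such $B(x_i,R_i)$ thus has content at most $3^m\Sigma$. For any other $i$, all covering balls meeting $B(x_i,R_i)$ are centered in $B(x_i,2R_i)$, so
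\[
\nu(B(x_i,2R_i))\ge\sum_\bv f_\bv(r_{i,\bv})=f(R_i).
\]
By the $5r$-covering lemma, these balls $B(x_i,2R_i)$ have a disjoint subfamily whose fivefold dilates cover them all. That cover costs $\sum f(10R_i)\le10^m\Sigma$.
\end{proof}

Write $N=nm$. Dyadic cubes in $\TT^N=[0,1)^N$ are half-open, and $g(I)$ denotes $g$ of the side length of $I$. Let $\cM(E)$ be the infimum of $\sum g(J)$ over covers of $E$ by dyadic cubes. A ball of radius $r\le1$ is covered by at most $5^N$ dyadic cubes with side in $(r/2,r]$, so
\begin{equation}\label{eq:dyadic}
\cH^g_\infty\le\cM\le5^N\cH^g_\infty.
\end{equation}
The next lemma is a form of He's content version \cite{He} of the mass transference principle \cite{BV}, and is related to Falconer's sets with large intersection \cite{Fa}. We prove the form that we need.

\begin{lemma}\label{lem:mtp}
Let $G_1,G_2,\dots\subseteq\TT^N$ be open. Suppose that for every $t$ and almost every $x$,
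\begin{equation}\label{eq:dens}
\limsup_{r\to0}r^{-N}\cH^g_\infty(G_t\cap B(x,r))>0.
\end{equation}
Then $\cH^g_\infty(\overline I\cap\bigcap_tG_t)\ge5^{-N}g(I)$ for every dyadic cube $I$.
\end{lemma}

\begin{proof}
We first show that for every $t$ and every dyadic cube $K$,
\begin{equation}\label{eq:fullcontent}
\cM(G_t\cap K)\ge g(K).
\end{equation}
If not, $G_t\cap K$ is covered by dyadic cubes $J\subseteq K$ with $\sum g(J)<g(K)$. Since $g(r)/r^N$ is nonincreasing, $\sum\Leb(J)<\Leb(K)$. So $C=K\setminus\bigcup J$ has positive measure. Let $\nu$ put mass $g(J)$ at the center of each $J$. This is a finite singular measure, so $\nu(B(x,r))=o(r^N)$ for almost every $x$.

Choose such an $x$ that is interior to $K$, is a density point of $C$, and satisfies \eqref{eq:dens}. For small $r$, every $J$ meeting $B(x,r)$ has side less than $r$, since otherwise $\Leb(B(x,2r)\setminus C)\ge r^N$. Hence
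\[
\cH^g_\infty(G_t\cap B(x,r))\le\nu(B(x,2r))=o(r^N).
\]
This contradiction proves \eqref{eq:fullcontent}.

Now suppose that $\overline I\cap\bigcap_tG_t$ is covered by balls $B_i$ of total cost less than $5^{-N}g(I)$. Cover each $B_i$ by dyadic cubes as in \eqref{eq:dyadic}, and let $\cJ$ consist of the maximal cubes so obtained. Call a dyadic cube $K$ \emph{free} if it lies in no member of $\cJ$ and
\[
\sum_{J\in\cJ,\ J\subseteq K}g(J)<g(K).
\]
Then $I$ is free.

Given a free cube $K$ and an index $t$, partition $G_t\cap K$ into proper dyadic subcubes $K'$ of $K$ whose closures lie in $G_t$. We claim that one of them is free. Otherwise, cover $G_t\cap K$ by those $J\in\cJ$ that contain some $K'$, together with the remaining $K'$. These $J$ lie in $K$. Each remaining $K'$ costs no more than the members of $\cJ$ inside it, and no member of $\cJ$ is counted twice. So the cover costs less than $g(K)$, contrary to \eqref{eq:fullcontent}.

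We thus obtain free cubes $I\supsetneq K_1\supsetneq K_2\supsetneq\cdots$ with $\overline{K_t}\subseteq G_t$. Their closures shrink to a point of $\overline I\cap\bigcap_tG_t$, which lies in some $B_i$. For large $t$, the cube $K_t$ lies in one of the dyadic cubes covering $B_i$, and so it is not free. This is a contradiction.
\end{proof}

The last tool is used to add columns. Call a countable family $(\tau_q)$ of nonnegative random variables \emph{recurrent} if, whenever $\theta_q\in\RR_+$ and $\sum\theta_q=\infty$, almost surely $\tau_q<\theta_q$ for infinitely many $q$.

\begin{lemma}\label{lem:product}
Let $(\tau^{(1)}_q),\dots,(\tau^{(k)}_q)$ be recurrent families that are independent of one another. If $K_q\subseteq[0,1]^k$ are solid and $\sum\Leb(K_q)=\infty$, then almost surely $(\tau_q^{(1)},\dots,\tau_q^{(k)})\in K_q$ for infinitely many $q$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, note that $K_q\supseteq[0,\Leb(K_q))$.

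For $k>1$, let $\phi_q(s)$ be the measure of the solid section $\{z\in[0,1]^{k-1}:(z,s)\in K_q\}$. The function $\phi_q:\RR_+\to[0,1]$ is nonincreasing and vanishes for $s>1$. Take new independent variables $\xi_q$, uniform on $(0,1)$, and put
\[
\theta_q=\Leb\{s\ge0:\phi_q(s)>\xi_q\}.
\]
The $\theta_q$ are independent, lie in $[0,1]$, and have means $\Leb(K_q)$. Hence $\sum\theta_q=\infty$ almost surely. By recurrence and Fubini's theorem, almost surely $\tau_q^{(k)}<\theta_q$ infinitely often, and this inequality implies $\xi_q<\phi_q(\tau_q^{(k)})$.

Now condition on the family $(\tau_q^{(k)})$ and apply the convergence Borel--Cantelli lemma to the $\xi_q$. It follows that $\sum_q\phi_q(\tau_q^{(k)})=\infty$ almost surely. The induction hypothesis, applied to the sections at heights $\tau_q^{(k)}$, finishes the proof.
\end{proof}

\section{Properties of approximation sets}

The first lemma is classical; see \cite[Chapter~1]{S}.

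\begin{lemma}\label{lem:ind}
Let $E_\bv\subseteq\TT^m$ $(\bv\in\cV)$ be measurable. The sets $T_\bv^{-1}E_\bv$ have measures $\Leb(E_\bv)$ and are pairwise independent. If $\sum\Leb(E_\bv)=\infty$, then their limsup set has full measure.
\end{lemma}

\begin{proof}
Distinct $\bv,\bv'\in\cV$ are linearly independent. So $T_\bv$ and $(T_\bv,T_{\bv'})$ are surjective homomorphisms of tori, and they preserve Haar measure. The last assertion is the Borel--Cantelli lemma for pairwise independent events.
\end{proof}

\begin{lemma}\label{lem:union}
If $0\le\kappa\le1$ and $\sum_\bv\Leb(E_\bv)\ge\kappa$, then
\[
\mu:=\Leb\Bigl(\bigcup_\bv T_\bv^{-1}E_\bv\Bigr)\ge\max\Bigl\{\kappa-\frac{\kappa^2}2,\ \frac{17}{32}\kappa\Bigr\}.
\]
\end{lemma}

\begin{proof}
Shrink the sets so that $\sum\Leb(E_\bv)=\kappa$. Put $\sigma=\sum\Leb(E_\bv)^2$, and let $Z(\X)$ be the number of $\bv$ with $\bv\X\in E_\bv$. By Lemma~\ref{lem:ind},
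\[
\int Z=\kappa,\qquad\int Z(Z-1)=\kappa^2-\sigma.
\]
Since $\mathbf 1_{Z\ge1}\ge Z-\frac12Z(Z-1)$, we get $\mu\ge\kappa-\kappa^2/2+\sigma/2$. This proves the first bound. It also proves the second unless $\kappa>15/16$ and $\sigma<1/16$, which we now assume.

The function
\[
\theta(\mathbf H)=\sum_\bv\Leb\bigl(E_\bv\mathbin{\triangle}(E_\bv-\bv\mathbf H)\bigr)\qquad(\mathbf H\in\TT^{nm})
\]
is continuous, because its terms are continuous and bounded by $2\Leb(E_\bv)$. It vanishes at $\mathbf 0$ and has mean $2(\kappa-\sigma)>1/2$. The torus is connected, so we can fix $\mathbf H$ with $\theta(\mathbf H)=1/2$.

Let $Z'(\X)$ be the number of $\bv$ with $\bv\X\in E_\bv\mathbin{\triangle}(E_\bv-\bv\mathbf H)$. Lemma~\ref{lem:ind} applies to these sets too, and gives
\[
\Leb(Z'=1)\ge\int\bigl(Z'-Z'(Z'-1)\bigr)\ge\tfrac12-\tfrac14=\tfrac14.
\]
For almost every $\X$ with $Z'(\X)=1$, the integers $Z(\X)$ and $Z(\X+\mathbf H)$ differ by one, so one of them is odd. Hence $\Leb(Z\text{ odd})\ge1/8$. Finally, every nonnegative integer $Z$ satisfies $\mathbf 1_{Z\ge1}\ge Z-\frac14Z^2+\frac14\mathbf 1_{Z\text{ odd}}$. Therefore
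\[
\mu\ge\kappa-\frac{\kappa+\kappa^2}4+\frac1{32}\ge\frac\kappa2+\frac1{32}\ge\frac{17}{32}\kappa.\qedhere
\]
\end{proof}

The next lemma explains the role of $f_\bv$.

\begin{lemma}\label{lem:content}
For every gauge $f$, every $\bv\in\cV$ and every $E\subseteq\TT^m$,
\[
\min\{1,\cH^{f_\bv}_\infty(E)\}\ll\cH^g_\infty(T_\bv^{-1}E)\ll\cH^{f_\bv}_\infty(E).
\]
\end{lemma}

\begin{proof}
Put $k=|\bv|$. For the upper bound, let $0<s\le1$ and take a maximal $(s/k)$-separated subset of $T_\bv^{-1}B(z,s)$. The balls of radius $s/(2k)$ about its points are disjoint and lie in $T_\bv^{-1}B(z,(n+1)s)$. So there are $\ll s^m(k/s)^{nm}$ points. The balls of radius $s/k$ about them cover $T_\bv^{-1}B(z,s)$, at a cost
\[
\ll s^m(k/s)^{nm}g(s/k)=f_\bv(s).
\]

For the lower bound, cover $T_\bv^{-1}E$ by balls of radii $r_i\le1$, and put $\eta=2^{m(n-1)}\sum g(r_i)$. We may assume $\eta\le4^{-m}/2$. Let $Y\in\TT^m$ be a row of $\X$ at which $\bv$ has entry $\pm k$. Averaging over the other rows, we find a slice
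\[
\{Y:\pm kY+\theta\in E\}
\]
that is covered by a subfamily with $\sum f(r_i)\le\eta$.

Divide $\TT^m$ into $k^m$ half-open cells of side $1/k$. A ball with $r_i>1/k$ meets at most $(4kr_i)^m\le4^mk^mf(r_i)$ cells. So at least half of the cells meet no such ball. Every other ball meets at most $4^m$ cells. Hence there is a cell for which the balls meeting it satisfy $\sum f(r_i)\le2\cdot4^mk^{-m}\eta$. The map $Y\mapsto\pm kY+\theta$ sends that cell onto $\TT^m$. It therefore produces a cover of $E$ of cost $\sum f_\bv(kr_i)\le2\cdot4^m\eta$.
\end{proof}

Finally, consider a $1$-by-$m$ system $(S(d))_{d\in\NN}$ of one of two kinds, with a weight $w$:
\begin{enumerate}[label=(\roman*)]
\item $S(d)=P(d)+B(\mathbf 0,\psi(d))$, where $P(d)\in\cP(d)$ and $(\cP,\omega)$ is a divergence law; here $w=\sum_d\omega(d)\psi(d)^m$.
\item $S(d)\in\cS$, where $\cS$ is as in Theorem~\ref{thm:shapes}; here $w=\sum_d\Leb(S(d))$.
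\end{enumerate}
In both cases put $u=\Leb\{x\in\TT^m:dx\in S(d)\text{ for some }d\}$.

\begin{lemma}\label{lem:uniform}
There is $c>0$, depending only on $(\cP,\omega)$ or on $\cS$, such that every such system satisfies $u\ge c\min\{1,w\}$.
\end{lemma}

\begin{proof}
By monotone convergence we need only consider finitely supported systems.

(i) There is $D\in\NN$ such that $u\ge2^{-D}$ for all systems supported on $d\ge D$ with $w\ge1$. Otherwise we could choose counterexamples with disjoint supports for some $D_1<D_2<\cdots$ and merge them. The merged system would have infinite weight and, by Borel--Cantelli, a null limsup set, contradicting the law.

If a system supported on $d\ge D$ has $0<w<1$, put $L=\lceil1/w\rceil\le2/w$ and replace $\psi$ by $L^{1/m}\psi$. The new weight is at least $1$. By Lemma~\ref{lem:balls}, the new union has measure at most $Lu$. Thus $u\ge2^{-D-1}\min\{1,w\}$ for all systems supported on $d\ge D$.

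For a general system and each $d<D$, the union contains a ball of radius $\psi(d)/d$. So $u\ge c_d\min\{1,\omega(d)\psi(d)^m\}$, where $c_d>0$ does not depend on the system. By subadditivity of $\min\{1,\cdot\}$, we conclude that $\min\{1,w\}\le(2^{D+1}+\sum_{d<D}c_d^{-1})u$.

(ii) Suppose instead that for each $j$ there is a system with $u_j<2^{-j}\min\{1,w_j\}$. Moving the target $S(d)$ from $d$ to $kd$, for all $d$ and a fixed $k\in\NN$, changes neither $w$ nor $u$, because $x\mapsto kx$ preserves measure. Take $\lceil1/w_j\rceil$ copies of the $j$th system, for every $j$. Move these copies one after another so that their supports are disjoint, and merge them. The total weight is infinite, while the measures of the unions add up to at most $\sum_j2^{1-j}$. So the limsup set is null, contradicting the hypothesis on $\cS$.
\end{proof}

\section{Reduction to lines: proof of Theorem~\ref{thm:exact}}

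An infinite set of nonzero integer vectors either meets infinitely many of the lines $\ZZ\bv$ or has infinitely many points on one of them. Hence
\begin{equation}\label{eq:split}
W=\Lambda\cup\bigcup_\bv T_\bv^{-1}W_\bv,\qquad\text{where }\ \Lambda=\limsup_{|\bv|\to\infty}T_\bv^{-1}U_\bv.
\end{equation}
Part (a) follows from Lemma~\ref{lem:ind} and the convergence Borel--Cantelli lemma.

If the series in (b) converges, then Lemma~\ref{lem:content} and subadditivity of content give $\cH^g(\Lambda)=0$. The same lemma, with $f\le f_\bv\le|\bv|^mf$, shows that $\cH^g(T_\bv^{-1}W_\bv)=0$ if and only if $\cH^f(W_\bv)=0$. With \eqref{eq:split}, this proves the convergence case.

Suppose the series diverges. If $f(r)/r^m$ is bounded, then $\cH^g$ is a multiple of Lebesgue measure and $\sum\Leb(U_\bv)=\infty$, so (a) applies. We may therefore assume that $g(r)/r^N\to\infty$ as $r\to0$. The sets $O_\bv=T_\bv^{-1}U_\bv$ are open, and $\sum\cM(O_\bv)=\infty$ by Lemma~\ref{lem:content} and \eqref{eq:dyadic}.

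Let $\rho_\bv$ be the power of $2$ in $[1/|\bv|,2/|\bv|)$. Call a dyadic cube $J$ \emph{$\bv$-heavy} if its side is at most $\rho_\bv$ and
\[
\cM(O_\bv\cap J)\ge\Leb(J).
\]
Let $F_\bv$ be the union of the $\bv$-heavy cubes. All small cubes inside $O_\bv$ are heavy, since $g(r)\ge r^N$ for $r\le1$. Thus $O_\bv\subseteq F_\bv$. The set $E_\bv=T_\bv F_\bv$ is $\sigma$-compact, and we claim that
\begin{equation}\label{eq:heavy}
\Leb(E_\bv)\ge2^{-N}\cM(O_\bv).
\end{equation}
If some heavy cube has side $\rho_\bv$, then $E_\bv=\TT^m$, and \eqref{eq:heavy} holds because $\cM\le1$. Otherwise the parent of each maximal heavy cube $J$ has side at most $\rho_\bv$ and is not heavy, so $\cM(O_\bv\cap J)\le2^N\Leb(J)$. Summing over these $J$ gives $\cM(O_\bv)\le2^N\Leb(F_\bv)\le2^N\Leb(E_\bv)$, as claimed.

By \eqref{eq:heavy} and Lemma~\ref{lem:ind}, almost every $\X$ has $\bv\X\in E_\bv$ for infinitely many $\bv$. For each such $\bv$ we have $\X\in J+\mathbf H$, where $\mathbf H\in\ker T_\bv$ and $J$ is a $\bv$-heavy cube, of side $r<2/|\bv|$. The set $O_\bv$ is invariant under translation by $\mathbf H$, and $J+\mathbf H\subseteq B(\X,r)$. Hence
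\[
\cH^g_\infty(O_\bv\cap B(\X,r))\ge\cH^g_\infty(O_\bv\cap J)\ge5^{-N}r^N.
\]
So the open sets $G_t=\bigcup_{|\bv|\ge t}O_\bv$ satisfy \eqref{eq:dens}, and their intersection is $\Lambda$.

Let $B$ be a ball. For small dyadic $\ell$, it contains $\gg\Leb(B)\ell^{-N}$ dyadic cubes of side $\ell$ whose closures are disjoint and lie in $B$. Lemma~\ref{lem:mtp} gives $\cH^g(\Lambda\cap B)\gg\Leb(B)\ell^{-N}g(\ell)$. Letting $\ell\to0$, we obtain $\cH^g(W\cap B)=\infty=\cH^g(B)$.\qed

\section{Proofs of Theorems~\ref{thm:pos} and \ref{thm:full}}

In both proofs the indices are pairs $i=(d,\p)$ with $\p\in P(d)$, and we put
\[
x_i=\p/d,\qquad r_{i,\bv}=\psi(d\bv)/d.
\]
Thus $U_\bv=\bigcup_iB(x_i,r_{i,\bv})$.

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Fix $D$, and let $U^D_\bv$ be the same union restricted to $d\ge D$. In Lemma~\ref{lem:balls} we have $R_i=\Psi(d)/d$, and the balls $B(x_i,R_i)$ with $d\ge D$ cover $W^P_{1,m}(\Psi)$. Hence $\sum_\bv\Leb(U_\bv^D)\ge\kappa$. By Lemma~\ref{lem:union},
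\[
\Leb\Bigl(\bigcup_\bv T_\bv^{-1}U_\bv^D\Bigr)\ge\max\Bigl\{\kappa-\frac{\kappa^2}2,\ \frac{17}{32}\kappa\Bigr\}.
\]
These unions decrease as $D$ grows. A matrix lying in all of them has solutions $\q$ with arbitrarily large $\gcd(\q)$, so it belongs to $W^P_{n,m}(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Apply Lemmas~\ref{lem:balls} and \ref{lem:ballsH}, keeping only the vectors with $|\bv|\ge Q$. They give
\[
\Leb(W^P_{1,m}(\Psi_Q))\le\sum_{|\bv|\ge Q}\Leb(U_\bv),\qquad
\cH^f_\infty(W^P_{1,m}(\Psi^f_Q))\ll\sum_{|\bv|\ge Q}\cH^{f_\bv}_\infty(U_\bv).
\]
Under either hypothesis, the tails of the corresponding series stay bounded away from zero. That series therefore diverges, and Theorem~\ref{thm:exact} applies.
\end{proof}

\section{Proofs of Theorems~\ref{thm:product} and \ref{thm:shapes}}

We first add rows. Consider an $n$-by-$m$ system of one of the following kinds, where $d=\gcd(\q)$:
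\begin{enumerate}[label=(\roman*)]
\item $S(\q)=P(\q)+B(\mathbf 0,\psi(\q))$, where $P(\q)\in\cP(d)$, $(\cP,\omega)$ is a divergence law, and $\sum_\q\omega(d)\psi(\q)^m=\infty$.
\item $S(\q)\in\cS$, where $\cS$ is as in Theorem~\ref{thm:shapes}, and $\sum_\q\Leb(S(\q))=\infty$.
\end{enumerate}
We claim that $\Leb(W_{n,m}(S))=1$. After replacing $(\q,\X)$ by $(-\q,-\X)$ if necessary, the series diverges over the vectors $d\bv$ with $d\in\NN$ and $\bv\in\cV$. Let $w_\bv$ be the weight of the $1$-by-$m$ system $(S(d\bv))_{d\in\NN}$, so that $\sum_\bv w_\bv=\infty$.

If some $w_\bv$ is infinite, then $\Leb(W_\bv)=1$ by hypothesis, and the claim follows from \eqref{eq:split}. Otherwise $\sum_\bv\min\{1,w_\bv\}=\infty$. Lemma~\ref{lem:uniform} then gives $\sum_\bv\Leb(U_\bv)=\infty$, and the claim follows from Theorem~\ref{thm:exact}(a). Case (ii) of the claim is Theorem~\ref{thm:shapes}.

We now add columns. In the setting of Theorem~\ref{thm:product}, put
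\[
\tau^{(j)}_\q=\omega_j(d)\dist\bigl(\q\X_j,P_j(\q)\bigr)^{m_j}.
\]
Case (i), applied in dimension $m_j$ with $\psi(\q)=(\theta_\q/\omega_j(d))^{1/m_j}$, shows that each family $(\tau_\q^{(j)})$ is recurrent. The families depend on disjoint sets of columns, so they are independent. Lemma~\ref{lem:product}, applied to the sets $K(\q)\cap[0,1]^k$, proves Theorem~\ref{thm:product}.\qed

\end{document}
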